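\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Hc}{\mathcal{H}_{\infty}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Vertices of Mather's beta function by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give an elementary proof of Massart's theorem: if the $\beta$-function of a time-periodic Lagrangian on $M$ has a vertex at a class of irrationality $p$, then the minimizing measures in that class have supports of dimension at least $2p+1$. Moreover $2p<\dim M$, so on a surface vertices are rational.
\end{abstract}
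\maketitle

\section{Introduction}
The subject of this note is the main theorem of \cite{Massart}, which limits how irrational a vertex of Mather's $\beta$-function can be. Our purpose is to derive it from one cut-and-paste operation on orbits, without weak KAM theory.

We work under the hypotheses of \cite{Mather91}. Let $M$ be a closed, connected manifold of positive dimension, and put $\T=\R/\Z$. The Lagrangian $L\co TM\times\T\to\R$ is $C^2$, is superlinear with positive definite Hessian on each fiber, and has a complete Euler--Lagrange flow $\Phi_s$.

A compactly supported invariant probability measure $\mu$ has a homology class $[\mu]\in H_1(M,\R)$, determined by $\langle[\omega],[\mu]\rangle=\int\omega\,d\mu$ for all closed one-forms $\omega$ on $M$. Mather's function
\[
\beta(h)=\min\left\{\int L\,d\mu \co [\mu]=h\right\}
\]
is finite and convex on $H_1(M,\R)$, and the measures that attain the minimum are called $(L,h)$-minimizing. One says that $\beta$ has a \emph{vertex} at $h$ when there is no straight line in its tangent cone at $h$.

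Let $\Gamma$ be the lattice of integer classes in $H_1(M,\R)$, and let $G_h$ be the closure of the subgroup generated by $h$ in the torus $H_1(M,\R)/\Gamma$. The \emph{irrationality} of $h$ is the dimension of $G_h$. It vanishes exactly when $h$ is rational, that is, when a nonzero integer multiple of $h$ lies in $\Gamma$.

The link between vertices and rationality first appeared on the circle.
\begin{theorem}[\cite{Mather90}]
For $M=\T$, the function $\beta$ has a derivative at each irrational class.
\end{theorem}
On a general manifold, Osuna showed that an irrational vertex requires large supports.
\begin{theorem}[\cite{Osuna}]
If $\beta$ has a vertex at a class $h$ which is not rational, then all $(L,h)$-minimizing measures have supports of Hausdorff dimension at least $3$.
\end{theorem}
Massart made this quantitative, and his result is the one we prove.
\begin{theorem}[\cite{Massart}, Theorem 3]\label{main}
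Let $\beta$ have a vertex at a class $h$ of irrationality $p$. Then:
\begin{enumerate}
\item the support of each $(L,h)$-minimizing measure has Hausdorff dimension at least $2p+1$;
\item $2p<\dim M$; in particular, $h$ is rational if $\dim M=2$.
\end{enumerate}
\end{theorem}
In \cite{Massart} the second part is stated as $2p\leq\dim M$, together with rationality on surfaces. The strict inequality covers both statements, and it could be obtained by the method of that paper as well. We do not discuss the separate result of \cite{Massart} on autonomous Lagrangians.

The proof in \cite{Massart} (see also \cite{HDR}, Section 3.4) constructs a map from the Aubry set to a torus which is H\"older of order two. The map is assembled from the Peierls barriers of several Lagrangians $L-\omega_i$. The argument needs the constancy of the Aubry set inside a face of the $\alpha$-function, the calibration of its orbits, and the semiconcavity and semiconvexity of conjugate weak KAM solutions.

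We keep Massart's idea of a H\"older map of order two onto a torus, but we need none of these tools. The map is just $\Phi_n z\mapsto nh$, and its regularity is the inequality
\[
\operatorname{dist}(nh,\Gamma)\leq \mathrm{const}\cdot d(z,\Phi_nz)^2
\]
for $z$ in the support of a minimizing measure. The reason for this inequality is as follows. When an orbit nearly returns after time $n$, a closed curve can be cut out of it at a cost quadratic in the gap. At a vertex, the action of this closed curve is at least a fixed multiple of $\operatorname{dist}(nh,\Gamma)$. Removing it must not be profitable.

Each of these ingredients has a precedent. Exchanging nearby arcs is the device behind the Graph Theorem of \cite{Mather91}, and a quadratic estimate for the Peierls barrier is in \cite{Mather93}, p.~1375. The absence of profitable shortcuts is a form of Ma\~n\'e's theorem that minimizing measures are carried by semistatic curves \cite{Mane97}. The argument is also close in spirit to the work of Burago, Ivanov and Kleiner \cite{BIK} on stable norms in irrational directions. The strict inequality rests on a lemma of Ferry \cite{Ferry}, as does the surface case in \cite{Massart}. We use none of these results without proof, except the Graph Theorem.

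Section \ref{prelim} recalls two basic facts of Mather theory and translates the vertex hypothesis. The inequality above is proved in Section \ref{returns}, and Theorem \ref{main} is deduced in Section \ref{proof}.

\section{Preliminaries}\label{prelim}
\subsection{Minimizing measures}
All curves are piecewise $C^1$. The action of $\gamma\co[0,n]\to M$, started at time $\tau\in\T$, is
\[
A_\tau(\gamma)=\int_0^n L(\gamma(s),\dot\gamma(s),\tau+s)\,ds .
\]
The flow $\Phi_s$ is $C^1$, since the Legendre transform conjugates it to the flow of a $C^2$ Hamiltonian. We quote two standard facts, valid for any Lagrangian as in the introduction. In both, $m(L)$ denotes the minimum of $\int L\,d\mu$ over all compactly supported invariant probability measures.
\begin{itemize}
\item[(A)] (\cite{Mane96}, Section 1; see also \cite{BC}, Section 3.) If $n$ is a positive integer and $\gamma\co[0,n]\to M$ is closed, then $A_\tau(\gamma)\geq n\,m(L)$ for every $\tau$.
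\item[(B)] (Graph Theorem, \cite{Mather91}, Theorem 2.) If $\mu$ attains $m(L)$, then the projection $TM\times\T\to M\times\T$ is injective on the support of $\mu$, with Lipschitz inverse.
\end{itemize}
Fact (A) is usually stated for $C^1$ periodic curves, and extends to ours by rounding corners. Fact (B) is needed only for part (2) of the theorem.

\subsection{Closed curves at a vertex}
Fix a Euclidean norm $|\cdot|$ on $H_1(M,\R)$ and the dual norm on $H^1(M,\R)$. Write $\|a\|=\operatorname{dist}(a,\Gamma)$. This defines a flat metric on $H_1(M,\R)/\Gamma$.

From now on $\beta$ has a vertex at $h$, the measure $\mu$ is $(L,h)$-minimizing, and $K$ is its support. The subdifferential of $\beta$ at $h$ lies in no affine hyperplane. Indeed, if $\langle\cdot,a\rangle$ were constant on it for some $a\neq0$, the directional derivative of $\beta$ at $h$ would be linear on $\R a$, and the tangent cone would contain a line. Being convex, the subdifferential therefore contains a closed ball, with center $[\omega]$ and radius $\varepsilon>0$, say.

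Replace $L$ by $L-\omega+\langle[\omega],h\rangle-\beta(h)$. This changes neither the flow nor the $(L,h)$-minimizing measures, and now
\begin{equation}\label{cone}
\int L\,d\mu=0,\qquad \beta(a)\geq\varepsilon|a-h|\quad\text{for all }a\in H_1(M,\R).
\end{equation}
In particular $\mu$ attains $m(L)=0$.

\begin{lemma}\label{loops}
If $n$ is a positive integer and $\gamma\co[0,n]\to M$ is closed, then $A_\tau(\gamma)\geq\varepsilon\|nh\|\geq 0$ for every $\tau$.
\end{lemma}
\begin{proof}
Let $\theta$ be a closed one-form with $|[\theta]|\leq\varepsilon$. By (\ref{cone}),
\[
m(L-\theta)\geq\inf_a\big(\varepsilon|a-h|-\langle[\theta],a\rangle\big)=-\langle[\theta],h\rangle .
\]
So (A), applied to $L-\theta$, gives $A_\tau(\gamma)\geq\langle[\theta],[\gamma]-nh\rangle$. Maximizing over $\theta$, we get $A_\tau(\gamma)\geq\varepsilon|[\gamma]-nh|$. Finally, $[\gamma]\in\Gamma$.
\end{proof}

\section{Returns of minimizing orbits}\label{returns}
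Embed $M$ in some $\R^D$, and let $d$ be the distance induced on $TM\times\T$ by $\R^{2D}\times\T$. For $z\in K$, let $\gamma_z(s)$ be the projection of $\Phi_sz$ to $M$, and put
\[
S_n(z)=\int_0^nL(\Phi_sz)\,ds .
\]

\subsection{Exchanging two arcs}
Two nearby arcs can trade endpoints at a quadratic cost.
\begin{lemma}\label{exchange}
There are $\delta,C>0$ with the following property. Let $z_0,z_1\in K$ have the same time coordinate $\tau$, with $d(z_0,z_1)<\delta$. Then there are curves $\xi_0,\xi_1\co[0,1]\to M$, with $\xi_0$ going from $\gamma_{z_0}(0)$ to $\gamma_{z_1}(1)$ and $\xi_1$ from $\gamma_{z_1}(0)$ to $\gamma_{z_0}(1)$, such that
\[
A_\tau(\xi_0)+A_\tau(\xi_1)\leq S_1(z_0)+S_1(z_1)+C\,d(z_0,z_1)^2 .
\]
\end{lemma}
\begin{proof}
Let $\rho$ be a smooth retraction onto $M$ of an open neighborhood $V\subset\R^D$. Extend $L$ to a $C^2$ function on $V\times\R^D\times\T$ by the formula $L(\rho(x),d_x\rho\cdot v,t)$. A curve in $V$ then has the same action as its image under $\rho$, so it is enough to find $\xi_0,\xi_1$ in $V$. Take
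\[
\xi_0=\gamma_{z_0}+w,\qquad \xi_1=\gamma_{z_1}-w,\qquad\text{where } w(s)=s\big(\gamma_{z_1}(s)-\gamma_{z_0}(s)\big).
\]
These curves have the required endpoints.

Write $Y_i=(\gamma_{z_i},\dot\gamma_{z_i})$ and $W=(w,\dot w)$. The flow is Lipschitz on $K\times[0,1]$, so $Y_1-Y_0$ and $W$ are $O(d(z_0,z_1))$, uniformly on $[0,1]$. For $\delta$ small, we thus stay in a fixed compact neighborhood of $K$ in $V\times\R^D\times\T$. At each time, expand the four terms of
\[
L(Y_0+W)+L(Y_1-W)-L(Y_0)-L(Y_1)
\]
by Taylor's formula at $Y_0$. The constant and linear terms cancel, and what remains is $O(d(z_0,z_1)^2)$, uniformly. Integrate over $[0,1]$.
\end{proof}

\subsection{The return inequality}
\begin{proposition}\label{return}
There is a constant $C'$ such that
\[
\|nh\|\leq C'\,d(z,\Phi_nz)^2\qquad\text{for all }z\in K,\ n\in\Z .
\]
\end{proposition}
\begin{proof}
Since $K$ is invariant, we may assume $n\geq1$. We may also assume that $\eta:=\varepsilon\|nh\|/2$ is positive. Consider the open subset of $K$
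\[
U=\left\{z\in K\co d(z,\Phi_nz)<\delta\ \text{ and }\ C\,d(z,\Phi_nz)^2<\eta\right\}.
\]
It suffices to show that $U$ is empty, for then we can take $C'$ to be the larger of $2C/\varepsilon$ and $\delta^{-2}\max_a\|a\|$.

\emph{Each point of $U$ gives a shortcut.} Let $z\in U$ have time coordinate $\tau$, and apply Lemma \ref{exchange} to $z_0=z$ and $z_1=\Phi_nz$. The arc $\gamma_z|_{[1,n]}$ followed by $\xi_1$ is a closed curve of duration $n$. Lemmas \ref{loops} and \ref{exchange} give respectively
\begin{align*}
S_n(z)-S_1(z)+A_\tau(\xi_1)&\geq2\eta,\\
A_\tau(\xi_0)+A_\tau(\xi_1)&\leq S_1(z)+S_1(\Phi_nz)+\eta .
\end{align*}
Subtracting, we obtain
\[
A_\tau(\xi_0)\leq S_{n+1}(z)-\eta .
\]
So $\xi_0$ joins $\gamma_z(0)$ to $\gamma_z(n+1)$ in unit time, and saves at least $\eta$ in action.

\emph{Shortcuts cannot be frequent.} Let $B$ bound the actions of all shortest geodesics of $M$ run in unit time. Take any $z\in K$ and any integer $N\geq1$. Let $k(z)$ be the number of $j\in\{0,\dots,N-1\}$ such that $\Phi_jz\in U$. At least $k(z)/(n+1)$ of these $j$ are congruent to one another modulo $n+1$, and the corresponding intervals $[j,j+n+1]\subset[0,N+n]$ have disjoint interiors.

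In the curve $\gamma_z|_{[0,N+n]}$, replace the arc over each of these intervals by its shortcut. Then return to $\gamma_z(0)$ along a shortest geodesic in unit time. All pieces are shifted in time by integers, so their actions are unchanged. The result is a closed curve of integer duration, and Lemma \ref{loops} yields
\[
0\leq S_{N+n}(z)-\frac{\eta}{n+1}\,k(z)+B .
\]
Integrate this with respect to $\mu$. By invariance and (\ref{cone}), we have $\int S_{N+n}\,d\mu=0$ and $\int k\,d\mu=N\mu(U)$. Hence
\[
N\eta\,\mu(U)\leq(n+1)B\qquad\text{for all }N,
\]
so $\mu(U)=0$. As $U$ is open in the support of $\mu$, it is empty.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
For $q>0$ we use the Hausdorff content $\Hc^q(E)$, the infimum of $\sum_i(\diam E_i)^q$ over all countable covers $(E_i)$ of $E$. It is subadditive, and if it is positive then $\dim_HE\geq q$. When $p\geq1$, the group $G_h$ contains a flat torus of dimension $p$, so $\Hc^p(G_h)>0$.

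\subsection{The dimension of the support}
Fix $z\in K$, and let $X\subset K$ be the closure of $\{\Phi_nz\co n\in\Z\}$. All points of $X$ have the same time coordinate. By Proposition \ref{return},
\[
\|ih-jh\|\leq C'\,d(\Phi_iz,\Phi_jz)^2\qquad\text{for all }i,j\in\Z .
\]
Therefore $\Phi_nz\mapsto nh \bmod\Gamma$ is well defined, and extends by continuity to a map $F\co X\to G_h$ such that
\begin{equation}\label{holder}
\|F(x)-F(y)\|\leq C'\,d(x,y)^2\qquad\text{for all }x,y\in X .
\end{equation}
The image of $F$ is compact and dense, so $F$ is onto. If $p\geq1$, pushing covers forward by $F$ gives
\[
0<\Hc^p(G_h)\leq (C')^p\,\Hc^{2p}(X).
\]
Thus $\dim_HX\geq2p$, which is also true if $p=0$.

The map $(x,s)\mapsto\Phi_sx$ sends $X\times[0,1/2]$ into $K$. It has a Lipschitz inverse on its image: read $s$ from the time coordinate, then apply $\Phi_{-s}$. By the product inequality for Hausdorff dimension (\cite{Falconer}, Chapter 7),
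\[
\dim_HK\geq\dim_H\big(X\times[0,1/2]\big)\geq\dim_HX+1\geq2p+1 .
\]
This proves part (1).

\subsection{The strict inequality and the two-dimensional case}
By (B), the set $X$ is bi-Lipschitz equivalent to its projection to $M$, so $2p\leq\dim M$. To exclude equality we use the following case of Ferry's lemma (\cite{Ferry}; see also \cite{FFR}, Appendix A), for which we include a proof.

\begin{lemma}\label{ferry}
Let $p\geq1$ and $E\subset[0,1]^{2p}$. Let $f$ map $E$ to a metric space, with $\operatorname{dist}(f(x),f(y))\leq c\,|x-y|_\infty^2$ for all $x,y\in E$. Then $\Hc^p(f(E))=0$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the least constant such that $\Hc^p(f(E\cap Q))\leq\lambda\vol Q$ for all closed cubes $Q$ with sides parallel to the axes. If $Q$ has side $r$, then $\diam f(E\cap Q)\leq cr^2$. So $\lambda\leq c^p$ is finite.

Fix an integer $k\geq2$, and cut $Q$ into $k^{2p}$ equal closed cubes. If one of them misses $E$, summing over the others gives
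\[
\Hc^p(f(E\cap Q))\leq(1-k^{-2p})\,\lambda\vol Q .
\]
If all of them meet $E$, any two points of $E\cap Q$ are joined by a chain in $E$ with at most $k$ steps, each of size at most $2r/k$. Then $\diam f(E\cap Q)\leq4cr^2/k$, so
\[
\Hc^p(f(E\cap Q))\leq(4c/k)^p\vol Q .
\]
Hence $\lambda\leq\max\{(1-k^{-2p})\lambda,\,(4c/k)^p\}$. If $\lambda$ were positive, this would force $\lambda\leq(4c/k)^p$ for every $k$, which is absurd. So $\lambda=0$.
\end{proof}

Suppose that $2p=\dim M$, so that $p\geq1$. Identify $X$ with its projection to $M$, and cover it by finitely many closed coordinate cubes. By (\ref{holder}) and (B), Lemma \ref{ferry} applies to $F$ in each cube. It follows that $\Hc^p(G_h)=0$, a contradiction.

Thus $2p<\dim M$. If $\dim M=2$, this says that $p=0$, that is, $h$ is rational. \qed

\begin{thebibliography}{Mas11}
\bibitem[BC08]{BC} P. Bernard, G. Contreras, \emph{A generic property of families of Lagrangian systems}, Ann. of Math. 167 (2008), 1099--1108.
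\bibitem[BIK97]{BIK} D. Burago, S. Ivanov, B. Kleiner, \emph{On the structure of the stable norm of periodic metrics}, Math. Res. Lett. 4 (1997), 791--808.
\bibitem[Fal90]{Falconer} K. Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, Wiley, 1990.
\bibitem[FFR09]{FFR} A. Fathi, A. Figalli, L. Rifford, \emph{On the Hausdorff dimension of the Mather quotient}, Comm. Pure Appl. Math. 62 (2009), 445--500.
\bibitem[Fer76]{Ferry} S. Ferry, \emph{When $\epsilon$-boundaries are manifolds}, Fund. Math. 90 (1976), 199--210.
\bibitem[Mn96]{Mane96} R. Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity 9 (1996), 273--310.
\bibitem[Mn97]{Mane97} R. Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. 28 (1997), 141--153.
\bibitem[Mas06]{Massart} D. Massart, \emph{Vertices of Mather's beta function, II}, arXiv:math/0612019.
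\bibitem[Mas11]{HDR} D. Massart, \emph{Syst\`emes lagrangiens et fonction $\beta$ de Mather}, habilitation thesis, arXiv:1102.1264.
\bibitem[Mr90]{Mather90} J. N. Mather, \emph{Differentiability of the minimal average action as a function of the rotation number}, Bol. Soc. Brasil. Mat. 21 (1990), 59--70.
\bibitem[Mr91]{Mather91} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. 207 (1991), 169--207.
\bibitem[Mr93]{Mather93} J. N. Mather, \emph{Variational construction of connecting orbits}, Ann. Inst. Fourier 43 (1993), 1349--1386.
\bibitem[Osu05]{Osuna} O. Osuna, \emph{Vertices of Mather's beta function}, Ergodic Theory Dynam. Systems 25 (2005), 949--955.
\end{thebibliography}

\end{document}
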